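\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1}:\ }
{\hfill$\square$\medskip}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Imm{Im}
\DeclareMathOperator\tr{tr}
\def\tnabla{\widetilde{\nabla}}
\def\bom{\overline{\omega}}
\def\bg{\overline{g}}
\def\d{{\rm d}}
\def\w{\wedge}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}

\begin{document}

\title{The Maslov flow from a single matrix:\\ coupled flows and short-time existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lotay and Pacini proved that the pull-back of the symplectic form to a totally real submanifold is constant in time when the submanifold moves by Maslov flow and the ambient almost K\"ahler structure moves by symplectic curvature flow. We deduce this from Cartan's formula and the identity $\tr(\Gamma\w\Gamma)=0$, for one matrix $\Gamma$ of 1-forms. We then use the same matrix to reduce their short-time existence theorem to a perturbed heat equation. This removes the Nash--Moser theorem from its proof and allows the ambient structure to move.
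\end{abstract}

\section{Introduction}

Mean curvature flow in a K\"ahler manifold preserves Lagrangian submanifolds if the ambient metric evolves at the same time by K\"ahler--Ricci flow. This is a theorem of Smoczyk \cite{Smo}. Lotay and Pacini \cite{LP} traced it to a conservation law which holds for all totally real immersions $\iota:L\to M$ in all almost K\"ahler manifolds $(M,J,\bom)$. The two flows are replaced by the \textit{Maslov flow}, driven by a 1-form $\xi_J$ on $L$, and by the \textit{symplectic curvature flow} (SCF) of Streets and Tian \cite{ST}. The conserved quantity is the 2-form $\iota^*\bom$.

Our purpose is to simplify the proof of this theorem and of the existence theorem which accompanies it. No result of \cite{LP} is used in our proofs.

\paragraph{Results on coupled flows.}
The conservation law is \cite[Theorem 6.1]{LP}, the main theorem of that paper, and it is Theorem \ref{thm:coupled} below. An immersion is totally real exactly when its coordinate vector fields form a \textit{complex} frame of $\iota^*TM$. Let $\Gamma$ be the matrix of the Chern connection in this frame. The Maslov flow contributes $-\Imm\tr\d\Gamma$ to the time derivative of $\iota^*\bom$, and SCF contributes $\Imm\tr(\d\Gamma+\Gamma\w\Gamma)$. Hence
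$$\frac{\partial}{\partial t}\,\iota_t^*\bom_t=\Imm\tr(\Gamma\w\Gamma)=0.$$
The other description of the Maslov flow in \cite{LP}, by a mean curvature term plus a torsion term, comes from exchanging the two lower indices of $\Gamma$.

\paragraph{Results on short-time existence.}
The symbol of the Maslov flow has rank one. In \cite[Theorem 7.3]{LP} a modified version of the flow is solved, in a fixed ambient structure, by means of Hamilton's theorem on equations with an integrability condition \cite{Ham}, which rests on the Nash--Moser theorem. We instead subtract from $\xi_J$ the codifferential of the error in the conservation law. The resulting equation has the same principal part at the initial time as the heat equation on 1-forms, and one integration by parts shows that the error is zero. We obtain the following.
\begin{itemize}
\item The modified flow has a unique short-time solution for every smooth family of ambient structures (Theorem \ref{thm:existence}). This contains \cite[Theorem 7.3]{LP}, and also the coupling with SCF, which is left open in \cite[\S7]{LP}.
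\item For Lagrangian initial data the Maslov flow itself has a unique short-time solution, either coupled with SCF or under the Einstein-type hypothesis of \cite[Corollary 7.4]{LP} (Corollary \ref{cor:lagrangian}).
\end{itemize}

\paragraph{Relation to previous literature.}
The Maslov form of a totally real immersion goes back to Borrelli \cite{Bor}. The proof of the conservation law in \cite{LP} passes through three computations with projections and orthonormal frames \cite[Propositions 4.3--4.5]{LP}. The shortest earlier route that we know identifies $i\,\d\xi_J$ with the curvature of the canonical bundle. This is observed in \cite{LP}, and used as a proof of the formula for $\d\xi_J$ in \cite[\S2]{LP2} and \cite[\S4]{Pac}; those two papers refer back to \cite{LP} for the link with mean curvature. The cancellation in our proof is the same one, and the final use of Cartan's formula is that of \cite{LP}. The gain in this part is economy: the canonical bundle, its distinguished section, the normalization and the orientation drop out of the argument, and both descriptions of the flow are read off from $\Gamma$.

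For existence the method itself changes. Adding a term to make a flow parabolic is DeTurck's idea \cite{DeT}, although our term is removed by an energy estimate and not by diffeomorphisms. It is modelled on the term $\d^*(\iota^*\bom)$ that appears in the mean curvature form of a non-Lagrangian submanifold, cf.~\cite[Proposition 2.5]{LP} and \cite{SW}. Existence for Lagrangians in the fixed Einstein-type setting was first obtained by Smoczyk and Wang \cite{SW}, using a different flow and the maximum principle. Our analytic lemma follows the contraction argument of \cite[Theorem 8.5.4]{Lun} and \cite{Hua}, and obtains smoothness by Angenent's parameter trick \cite{Ang}.

\paragraph{Summary.}
\begin{itemize}
\item In $\S$\ref{s:coupled} we prove the conservation law. This section is independent of the next.
\item In $\S$\ref{s:existence} we prove the existence results, quoting only the Schauder theory of the linear heat equation.
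\end{itemize}

\section{The Maslov form and the coupled flow}\label{s:coupled}

Let $(M^{2n},J,\bg,\bom)$ be almost K\"ahler, so that $\bom=\bg(J\cdot,\cdot)$ is closed. Let $\tnabla$ be the Chern connection, with curvature $\widetilde R$ and torsion $\widetilde T$. We use only that it preserves $J$ and $\bg$. We regard $TM$ as a complex vector bundle with $i=J$, and sum over repeated indices. For an orthonormal basis $\overline e_a$ of $T_pM$, set
\begin{equation}\label{eq:P}
\widetilde P:=\bom(\widetilde R\,\overline e_a,\overline e_a)=\tr_\R(J\widetilde R)=-2\Imm\tr_\C\widetilde R,
\end{equation}
where the last equality is $\tr_\R=2\Ree\tr_\C$. A solution of SCF is a family of almost K\"ahler structures with
\begin{equation}\label{eq:SCF}
\partial_t\bom_t=-\tfrac12\widetilde P_t,
\end{equation}
together with an equation for $J_t$ which we will not need.

\subsection{The connection matrix}

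Let $\iota:L^n\to M$ be \textit{totally real}, \textit{i.e.}~$\iota^*TM=\iota_*TL\oplus J\iota_*TL$. Let $g=\iota^*\bg$. For a vector field $Z$ along $\iota$, write $\iota^*(Z\lrcorner\bom)$ for the 1-form $\bom(Z,\iota_*\cdot)$.

In local coordinates on $L$ the vectors $e_k:=\partial_k\iota$ form a complex frame of $\iota^*TM$. Define the matrix of complex 1-forms $\Gamma^l_k=\Gamma^l_{jk}\d x^j$ by
$$\tnabla_je_k=\Gamma^l_{jk}\,e_l,$$
and define the \textit{Maslov form} by
\begin{equation}\label{eq:xi}
\xi_J:=-\Imm\tr\Gamma.
\end{equation}
A change of coordinates multiplies the frame by a real matrix $G$. This adds the real form $\tr(G^{-1}\d G)$ to $\tr\Gamma$, so $\xi_J$ is globally defined. The \textit{Maslov flow} is
\begin{equation}\label{eq:MF}
\partial_t\iota_t=-J\iota_{t*}\xi_J^\sharp,
\end{equation}
where $\sharp$ refers to $g$. We check in Lemma \ref{l:dictionary} that these definitions agree with those of \cite{LP}. Since $\bom(-J\iota_*Y,\iota_*\cdot)=g(Y,\cdot)$, the velocity in \eqref{eq:MF} is the unique section $V$ of $J\iota_*TL$ with
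\begin{equation}\label{eq:hook}
\iota^*(V\lrcorner\bom)=\xi_J.
\end{equation}

\subsection{The conservation law}

\begin{prop}\label{p:evolution}
Let $(J_t,\bom_t)$ be a smooth family of almost K\"ahler structures and set $\kappa_t:=\partial_t\bom_t+\frac12\widetilde P_t$. Let $\iota_t$ be a smooth family of $J_t$-totally real immersions, with velocity $V$. Then
\begin{equation}\label{eq:evolution}
\partial_t(\iota_t^*\bom_t)=\d\big(\iota_t^*(V\lrcorner\bom_t)-\xi_J\big)+\iota_t^*\kappa_t.
\end{equation}
\end{prop}

\begin{proof}
The matrix of $\iota_t^*\widetilde R$ in the frame $e_k$ is $\d\Gamma+\Gamma\w\Gamma$, and $\tr(\Gamma\w\Gamma)=\Gamma^k_l\w\Gamma^l_k=0$ by antisymmetry. So \eqref{eq:P} and \eqref{eq:xi} give $\frac12\iota_t^*\widetilde P_t=\d\xi_J$. Equation \eqref{eq:evolution} is therefore Cartan's formula for the closed forms $\bom_t$, namely
$\partial_t(\iota_t^*\bom_t)=\d\big(\iota_t^*(V\lrcorner\bom_t)\big)+\iota_t^*\partial_t\bom_t$.
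\end{proof}

\begin{thm}\label{thm:coupled}
Let $(J_t,\bom_t)$ solve symplectic curvature flow on $M$, and let $\iota_t:L\to(M,J_t,\bom_t)$ be totally real immersions solving the Maslov flow. Then $\partial_t(\iota_t^*\bom_t)=0$ for as long as the flows exist.
\end{thm}

\begin{proof}
The two terms on the right of \eqref{eq:evolution} vanish, by \eqref{eq:hook} and \eqref{eq:SCF} respectively.
\end{proof}

\begin{remark}
Neither $L$ nor $M$ need be compact. Normalized SCF has $\kappa_t=\lambda\bom_t$ for a constant $\lambda$, and then \eqref{eq:evolution} gives $\iota_t^*\bom_t=e^{\lambda t}\iota_0^*\bom_0$. This is \cite[Theorem 6.3]{LP}.
\end{remark}

\subsection{Comparison with the original definitions}

Let $\pi_L$ be the projection onto $\iota_*TL$ along $J\iota_*TL$, let $\pi_L^{\rm t}$ be its $\bg$-transpose, and let $\pi_T$ be the orthogonal projection onto $\iota_*TL$. Two descriptions of the flow are given in \cite{LP}.
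\begin{itemize}
\item Let $\Omega_J$ be the unit $(n,0)$-form along $\iota$ which is positive on oriented bases of $\iota_*TL$. There, the Maslov form is the real 1-form $\xi$ with $\tnabla\Omega_J=i\xi\otimes\Omega_J$.
\item The velocity is also written as $H_J+T_J$, where $H_J$ and $T_J$ are the sections of $J\iota_*TL$ determined by
$$JH_J=g^{jk}\pi_TJ\tnabla_j(\pi_L^{\rm t}e_k),\qquad \bg(JT_J,e_m)=\tr_L\big(\pi_LJ\widetilde T(e_m,\cdot)\big).$$
\end{itemize}

\begin{lem}\label{l:dictionary}
We have $\xi=\xi_J$ and $H_J+T_J=-J\iota_*\xi_J^\sharp$.
\end{lem}

\begin{proof}
In an oriented chart, $r:=\Omega_J(e_1,\dots,e_n)$ is positive. The Leibniz rule gives $\d r=(i\xi+\tr\Gamma)\,r$, and the imaginary part of this says $\xi=\xi_J$.

For complex numbers $c^l$ we have $\pi_LJ(c^le_l)=-(\Imm c^l)e_l$. Differentiating $\bg(\pi_L^{\rm t}e_k,Je_m)=0$, we find
$$\bom(H_J,e_m)=-g^{jk}\bg\big(\tnabla_j(\pi_L^{\rm t}e_k),Je_m\big)=g^{jk}\bg(e_k,\pi_LJ\tnabla_je_m)=-\Imm\Gamma^j_{jm}.$$
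Since $\widetilde T(e_m,e_j)=(\Gamma^l_{mj}-\Gamma^l_{jm})e_l$, we also have
$$\bom(T_J,e_m)=-\Imm(\Gamma^j_{mj}-\Gamma^j_{jm}).$$
The sum is $-\Imm\Gamma^j_{mj}=\xi_J(\partial_m)$, so $H_J+T_J$ satisfies \eqref{eq:hook}.
\end{proof}

\section{Short-time existence}\label{s:existence}

From now on $L$ is compact without boundary, as is also needed to apply Hamilton's theorem in \cite{LP}. Fix a smooth family $(J_t,\bom_t)$ of almost K\"ahler structures, possibly constant, and a $J_0$-totally real immersion $\iota_0$. The symbols $\sharp$, $\nabla$, $\d^*$ and $\Delta=\d\d^*+\d^*\d$ will refer to the \textit{fixed} metric $\iota_0^*\bg_0$.

\paragraph{The modified flow.}
We recall the setting of \cite[\S7]{LP}, using 1-forms in place of vector fields. Using the exponential map of $\bg_0$, define
$$\Phi(x,\alpha):=\exp_{\iota_0(x)}(-J_0\iota_{0*}\alpha^\sharp).$$
This is a local diffeomorphism from a neighbourhood of the zero section of $T^*L$ to $M$. Let $\mathcal S[\iota_0]$ consist of the immersions $\iota=\Phi\circ\alpha$, with $\alpha$ a $C^1$-small 1-form. Along such an immersion, let $\mathcal D$ be the image of the fibre derivative $D_\alpha\Phi$, and set
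$$A\beta:=\iota^*\big(D_\alpha\Phi(\beta)\lrcorner\bom_t\big),\qquad\beta\in T^*L.$$
The endomorphism $A$ depends smoothly on $(x,t,\alpha,\nabla\alpha)$ and is the identity when $t=0$ and $\alpha\equiv0$. It is thus invertible for small $t$ and $\alpha$. The kernel of $Z\mapsto\iota^*(Z\lrcorner\bom_t)$ is $(J_t\iota_*TL)^\perp$, so
$$\iota^*TM=\mathcal D\oplus(J_t\iota_*TL)^\perp.$$
Let $K_J$ be the component of $H_J+T_J$ in the second summand. The \textit{modified Maslov flow} is
\begin{equation}\label{eq:modified}
\partial_t\iota_t=H_J+T_J-K_J,\qquad\iota_t\in\mathcal S[\iota_0].
\end{equation}
It prescribes the unique velocity in $\mathcal D$ satisfying \eqref{eq:hook}. For $\iota_t=\Phi\circ\alpha_t$ it therefore reads
\begin{equation}\label{eq:modified2}
A\,\partial_t\alpha=\xi_J,\qquad\alpha_0=0.
\end{equation}

\subsection{Reduction to a heat equation}

Write $j^2\alpha=(z_0,z_1,z_2)$ for $\alpha$, $\nabla\alpha$ and the symmetrized second derivative of $\alpha$. We will use the following lemma, proved in $\S$\ref{ss:heat}.

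\begin{lem}\label{l:heat}
Let $f(x,t,z,w)$ and $q(x,t,z)$ be smooth maps with values in $T_x^*L$, defined for small $t\geq0$, small 2-jets $z$ and small $w\in T^*_xL$. Suppose that $\partial f/\partial z_2=0$ when $(t,z,w)=0$. Then, for small $T>0$, the problem
\begin{equation}\label{eq:heat}
\partial_t\alpha+\Delta\alpha=N(\alpha):=f\Big(x,t,j^2\alpha_t,\int_0^tq(x,\tau,j^2\alpha_\tau)\,\d\tau\Big),\qquad\alpha_0=0,
\end{equation}
has a unique smooth solution on $L\times[0,T]$.
\end{lem}

\begin{thm}\label{thm:existence}
For any smooth family of almost K\"ahler structures and any compact totally real $\iota_0$, the modified Maslov flow \eqref{eq:modified} has a unique smooth short-time solution starting at $\iota_0$.
\end{thm}

\begin{proof}
For any smooth family $\iota_t=\Phi\circ\alpha_t$ with $\alpha_0=0$, define the error
$$\eta:=\iota_t^*\bom_t-\iota_0^*\bom_0-\int_0^t\iota_\tau^*\kappa_\tau\,\d\tau.$$
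It vanishes at $t=0$, and Proposition \ref{p:evolution} says that $\partial_t\eta=\d(A\,\partial_t\alpha-\xi_J)$. Consider the equation
\begin{equation}\label{eq:corrected}
A\,\partial_t\alpha=\xi_J-\d^*\eta,\qquad\alpha_0=0.
\end{equation}

\textit{Equations \eqref{eq:modified2} and \eqref{eq:corrected} have the same solutions.} If \eqref{eq:modified2} holds then $\partial_t\eta=0$. If \eqref{eq:corrected} holds then $\partial_t\eta=-\d\d^*\eta$, so
$$\frac{\d}{\d t}\|\eta\|^2_{L^2}=-2\|\d^*\eta\|^2_{L^2}\leq0.$$
In both cases $\eta\equiv0$, so the other equation holds too.

\textit{Equation \eqref{eq:corrected} has the form \eqref{eq:heat}.} Take
$$f=\Delta\alpha+A^{-1}\big(\xi_J-\d^*(\iota^*\bom_t-\iota_0^*\bom_0)+w\big),\qquad q=\d^*(\iota^*\kappa_t).$$
To check the hypothesis on $f$, linearize at $t=0$, $\alpha\equiv0$ in the direction of a 1-form $\beta$. The immersion varies by $Z=-i\beta^le_l$, where $\beta^l$ are the components of $\beta^\sharp$. Modulo terms of order at most one in $\beta$, the coefficient $\Gamma^l_{jk}$ varies by $-i\,\partial_j\partial_k\beta^l$. Hence $\xi_J$ varies by
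$$\partial_j\partial_k\beta^k\,\d x^j\equiv-\d\d^*\beta.$$
By Cartan's formula $\iota^*\bom_0$ varies by $\d\big(\iota_0^*(Z\lrcorner\bom_0)\big)=\d\beta$. Finally, $A$ is the identity here and involves only first derivatives of $\alpha$. So, up to terms of order at most one, the linearization of $f$ is
$$\Delta\beta-\d\d^*\beta-\d^*\d\beta=0.$$
Lemma \ref{l:heat} now gives existence and uniqueness.
\end{proof}

\begin{remark}
Along SCF we have $\kappa_t=0$, so $q=0$ and \eqref{eq:corrected} is an ordinary quasilinear parabolic system. In that case one may replace Lemma \ref{l:heat} by the standard existence theorem, \textit{e.g.}~\cite[Theorem 1.1]{Hua}.
\end{remark}

\begin{cor}\label{cor:lagrangian}
Suppose that $\kappa_t=\lambda\bom_t$ for a constant $\lambda$. This holds along SCF, along normalized SCF, and for a fixed structure with $\widetilde P=2\lambda\bom$. If $\iota_0$ is compact and Lagrangian, then the Maslov flow starting at $\iota_0$ has a unique smooth short-time solution. It is Lagrangian, and it is a reparametrization of a family in $\mathcal S[\iota_0]$.
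\end{cor}

\begin{proof}
Any family starting at $\iota_0$ whose velocity satisfies \eqref{eq:hook} is Lagrangian, because \eqref{eq:evolution} becomes $\partial_t(\iota_t^*\bom_t)=\lambda\iota_t^*\bom_t$. Along such a family $(J_t\iota_{t*}TL)^\perp=\iota_{t*}TL$, so \eqref{eq:hook} determines the velocity exactly up to tangent vectors.

Let $\iota_t$ be given by Theorem \ref{thm:existence}. Then $K_J=\iota_{t*}X_t$ for vector fields $X_t$ on $L$. If $\phi_t$ is their flow, $\iota_t\circ\phi_t$ solves the Maslov flow; this step is as in \cite[Corollary 7.4]{LP}.

Conversely, for small $t$ any solution lifts through $\Phi$ to a family of graphs. It thus equals $\iota'_t\circ\phi'_t$, with $\iota_t'\in\mathcal S[\iota_0]$ and $\phi'_t$ diffeomorphisms starting at the identity. The velocity of $\iota'_t$ still satisfies \eqref{eq:hook}, so $\iota_t'=\iota_t$ by Theorem \ref{thm:existence}. Comparing velocities shows that $\phi_t'$ is the flow of $X_t$. Repeating the argument at later initial times, any two solutions agree for as long as both exist.
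\end{proof}

\subsection{The analytic lemma}\label{ss:heat}

Embed $L$ in a Euclidean space, so that tensors become vector-valued functions. For a tensor $u$ on $L\times[0,T]$, with $T\leq1$, let $\|u\|_{1/2}$ be the sum of its supremum norm and its H\"older seminorms of exponents $\frac12$ in $x$ and $\frac14$ in $t$. Let $\mathcal X$ be the Banach space of time-dependent 1-forms with $\alpha_0=0$ and
$$\|\alpha\|_{5/2}:=\|\partial_t\alpha\|_{1/2}+\|j^2\alpha\|_{1/2}<\infty.$$
We quote the following case of the linear Schauder theory, cf.~\cite{Sol} and \cite[Theorems 2.3 and 2.4]{Hua}.

\medskip
\noindent\textit{For every 1-form $u$ with $\|u\|_{1/2}<\infty$ there is a unique $\alpha\in\mathcal X$ with $(\partial_t+\Delta)\alpha=u$. It satisfies $\|\alpha\|_{5/2}\leq K\|u\|_{1/2}$, where $K\geq1$ is independent of $T\leq1$.}

\begin{proof}[Proof of Lemma \ref{l:heat}]
Constants $C$ will be independent of $T$. For $\beta\in\mathcal X$ we have
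\begin{equation}\label{eq:small}
\|j^2\beta\|_\infty+\|\beta\|_{1/2}+\|\nabla\beta\|_{1/2}\leq CT^{1/4}\|\beta\|_{5/2}.
\end{equation}
Indeed, $j^2\beta$ vanishes at $t=0$. This bounds the first term, and hence the seminorms of $\beta$ and $\nabla\beta$ in $x$. For their seminorms in $t$, apply $\|\gamma\|_{C^1}^2\leq C\|\gamma\|_{C^0}\|\gamma\|_{C^2}$ to $\gamma=\beta_t-\beta_{t'}$. Directly from the definition we also have
\begin{equation}\label{eq:rules}
\begin{aligned}
\Big\|\int_0^tu\Big\|_{1/2}&\leq CT^{3/4}\|u\|_{1/2},\\
\|uv\|_{1/2}&\leq C\big(\|u\|_\infty\|v\|_{1/2}+\|u\|_{1/2}\|v\|_\infty\big).
\end{aligned}
\end{equation}

\textit{Existence.} Fix $R>0$ with $K\|N(0)\|_{1/2}\leq R/4$ for all small $T$, and let $B$ be the closed ball of radius $R$ in $\mathcal X$. For $\alpha\in B$ the arguments $(t,z,w)$ of $f$ are uniformly $O(T^{1/4})$. So $N$ is defined on $B$ for small $T$, and
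$$DN(\alpha)\beta=f_{z_2}\nabla^2\beta+f_{z_1}\nabla\beta+f_{z_0}\beta+f_w\int_0^tq_z\,j^2\beta.$$
All coefficients here are bounded in $\|\cdot\|_{1/2}$ independently of $T$, and the hypothesis on $f$ gives $\|f_{z_2}\|_\infty\leq CT^{1/4}$. By \eqref{eq:small} and \eqref{eq:rules},
$$\|DN(\alpha)\beta\|_{1/2}\leq CT^{1/4}\|\beta\|_{5/2}.$$
For small $T$, the map $\Psi:=(\partial_t+\Delta)^{-1}N$ thus has Lipschitz constant at most $\frac14$ on $B$, and it sends $B$ into $\frac12B$. Its fixed point $\alpha$ solves \eqref{eq:heat}.

\textit{Uniqueness.} Let $\alpha'$ be a smooth solution and let $h(\tau)$ be its $\|\cdot\|_{5/2}$-norm over $[0,\tau]$, for $\tau\leq T$. The function $h$ is continuous, and as $\tau\to0$ it tends to $\|f(\cdot,0,0,0)\|_{C^{1/2}}\leq R/4$. The estimates above hold on each $[0,\tau]$, so $h(\tau)\leq R$ implies $h(\tau)\leq R/2$. Therefore $h\leq R/2$ throughout, and $\alpha'=\alpha$.

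\textit{Smoothness.} Choose vector fields $Y_1,\dots,Y_p$ spanning every tangent space of $L$. For $s\in\R^p$, let $\varphi_s$ be the time-one flow of $s^aY_a$. Then $\varphi_s^*\alpha$ solves an equation of the form \eqref{eq:heat}, once the difference between $\Delta$ and its pull-back is moved to the right-hand side. The new maps $f_s,q_s$ depend smoothly on $s$ and equal $f,q$ at $s=0$.

Composition with a smooth function is a smooth operation on H\"older spaces. So the corresponding maps $\Psi_s$ are jointly smooth in $s$ and their argument, and for small $s$ they have Lipschitz constant at most $\frac12$ on $B$. Since $\|\varphi_s^*\alpha\|_{5/2}\leq(1+C|s|)R/2$, the form $\varphi_s^*\alpha$ is the only fixed point of $\Psi_s$ in $B$. By the implicit function theorem, $s\mapsto\varphi_s^*\alpha\in\mathcal X$ is smooth near $0$.

As $s\mapsto\varphi_s(x)$ is a submersion at $0$, it follows that $\alpha$ has spatial derivatives of all orders, continuous on $L\times[0,T]$. Equation \eqref{eq:heat} then supplies the time derivatives inductively.
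\end{proof}

\paragraph{Concluding remarks.}
The Maslov form provides the part $\d\d^*$ of the Laplacian, and the conservation law allows the missing part $\d^*\d$ to be added without changing the solutions. Since $\d^*$ is taken in a fixed metric, the motion of the ambient structure produces no extra terms in the energy estimate. The Lagrangian hypothesis enters only in Corollary \ref{cor:lagrangian}, where it makes $K_J$ tangent. We make no claim about existence for the unmodified Maslov flow with non-Lagrangian initial data, the main open question of \cite{LP}.

\end{document}
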